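# A short proof of Dehornoy's germ theorem for finite cycle sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the structure group of a cycle set of size $n$ and class $d$ has a quotient of order $d^n$, with kernel $\mathbb Z^n$, that is a Garside germ. We prove this directly from the definitions, together with the Garside structure and the existence of a class. The defining relations say that $n$ explicit self-maps of the group commute, and commutativity and finiteness force these maps to be invertible. They therefore give coordinates on the group, in which the quotient is reduction modulo $d$.

## 1. The theorem

A *cycle set*, or *RC-quasigroup*, is a set $S$ with a binary operation $*$ such that every map $t\mapsto s*t$ is a permutation of $S$ and

$$(s*t)*(s*u)=(t*s)*(t*u)\qquad(s,t,u\in S).\tag{RC}$$

Throughout, $S$ is a finite cycle set of cardinality $n\ge1$. Its *structure monoid* $M$ and *structure group* $G$ have generators $S$ and relations

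$$s\,(s*t)=t\,(t*s)\qquad(s,t\in S).\tag{R}$$

Finite cycle sets correspond to finite involutive nondegenerate set-theoretic solutions of the Yang–Baxter equation [11]. We do not use this correspondence.

**Class.** For $s\in S$, put $s_1=s$, $s_{i+1}=s_i*s_i$ and $s^{[k]}=s_1s_2\cdots s_k$. The cycle set has *class* $d\ge1$ if

$$s_d*(\cdots*(s_2*(s_1*t))\cdots)=t\qquad\text{for all }s,t\in S.$$

The integer $d$ need not be minimal. In the notation of [4], the left side is $\Omega_{d+1}(s,\dots,s,t)$, and $s^{[k]}=\Pi_k(s,\dots,s)$.

**Garside monoids.** A pair $(M,\delta)$ is a *Garside monoid* if:

- $M$ is cancellative and has a superadditive length function $M\to\mathbb N$ that vanishes only at $1$;
- left divisibility and right divisibility are lattice orders on $M$;
- the left and right divisors of $\delta$ form the same set $\operatorname{Div}(\delta)$, which is finite and generates $M$.

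**Garside germs** [4, Definition 5.1]. Suppose that $(M,\delta)$ is a Garside monoid with atom set $S$ and group of fractions $G$. Let $\pi:G\to\overline G$ be a homomorphism onto a finite group. For $f\in\overline G$, let $\|f\|$ be the least length of an expression of $f$ as a product of elements of $\pi(S)$, without inverses.

Then $\pi$ *provides a Garside germ* for $(G,M,\delta)$ if it has a set-theoretic section $\sigma$ with image $\operatorname{Div}(\delta)$ such that $M$ is presented by the generators $\sigma(f)$ and the relations

$$\sigma(f)\sigma(f')=\sigma(ff')\qquad\text{whenever }\|f\|+\|f'\|=\|ff'\|.\tag{G}$$

As usual, the generator $\sigma(1)$ is read as the empty word.

**Theorem.** *Let $S$ be a cycle set of cardinality $n$.*

**(a)** *The monoid $M$ has atom set $S$ and embeds in $G$, which is its group of left and right fractions. The set $S$ has a least common right multiple $\Delta$, and $(M,\Delta^k)$ is a Garside monoid for every $k\ge1$.*

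**(b)** *Suppose that $S$ has class $d$. Let $\pi:G\to\overline G$ be the quotient obtained by imposing $s^{[d]}=1$ for all $s\in S$. Then $|\overline G|=d^n$, and $\ker\pi$ is free abelian with basis the $n$ elements $s^{[d]}$.*

**(c)** *If moreover $d\ge2$, then $\pi$ provides a Garside germ for $(G,M,\Delta^{d-1})$. The relations* (G) *also present $G$ as a group.*

**(d)** *The cycle set $S$ has class $d$ for some divisor $d$ of $n!$.*

Parts (b) and (c) are Dehornoy's main theorem [4, Proposition 5.2]. Part (a) is presupposed by its statement, and part (d) shows that it always applies.

For $d=1$, the element $\Delta^{d-1}=1$ is not a Garside element. Dehornoy reads his theorem in that case as the assertion $G\cong\mathbb Z^n$ [4, Example 5.8], which is (b). A cycle set of class $1$ also has every class $d\ge2$.

## 2. Earlier proofs and what is new

All four statements are known. The Garside structure is due to Chouraqui [2]. Chouraqui and Godelle [3] constructed the finite quotient in class $2$, and Dehornoy [4] treated every class and proved that a class exists. For the bound in (d), see [7, 9].

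Dehornoy's proof develops a calculus of the terms $\Omega_k$ and $\Pi_k$. It also uses the cube criterion for complemented presentations, Ore's theorem, and results on Garside families. Finally, it uses Rump's theorem [11, Theorem 2] that a finite cycle set is *nondegenerate*, meaning that $s\mapsto s*s$ is bijective.

The simplest later treatment I know is Feingesicht's [7, §1], which uses monomial matrices and braces. It starts by quoting the *$I$-structure theorem*: the group $G$ embeds in $\mathbb Z^S\rtimes\operatorname{Sym}(S)$, the first coordinate is a bijection $G\to\mathbb Z^S$, and $M$ corresponds to $\mathbb N^S$. This quoted result contains the main difficulty. The shortest complete route I know in the literature therefore has four stages.

1. Prove nondegeneracy, by Rump's argument or by the short combinatorial argument of Bonatto, Kinyon, Stanovský and Vojtěchovský [1].
2. Prove the $I$-structure theorem for $G$, following Etingof, Schedler and Soloviev [6, §§2.1–2.3]. They construct the inverse map $\mathbb Z^S\to G$ by adding one signed basis vector at a time. The negative steps need nondegeneracy and an intertwining identity (their Proposition 2.2). They then check compatibility in three sign cases, prove well-definedness by induction, and prove two inverse identities by induction (their Lemmas 2.6–2.8).
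3. Prove the corresponding statement for $M$, which goes back to Gateva-Ivanova and Van den Bergh [8] and Jespers and Okniński [10].
4. Deduce the Garside structure and the germ, as in [7].

**The contribution of this paper is a simpler proof.** Section 3 replaces stages 1–3. Its new step is Lemma 2: the positive steps, viewed as self-maps of $G$, are automatically invertible.

As a result, stage 1 disappears. No formula for a negative step is needed, and there are no sign cases, because inverses of commuting permutations commute. One orbit argument then handles both $M$ and $G$. The proof of Lemma 2 also gives (d), and Rump's theorem becomes a two-line corollary.

The other ingredients have precedents. Up to left–right conventions, the homomorphism $\varphi$ and the computation in Lemma 1 occur in [6]. In the language of Rump's braces [12], our map $T_s$ is $g\mapsto g+s$. The principle behind Lemma 2, that a commutative monoid acting transitively acts by permutations, is familiar from Dhar's sandpile operators [5]. Section 4 follows the coordinate viewpoint of [4, 7].

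No result from these papers is used in the proof.

## 3. Coordinates

Let $(e_s)_{s\in S}$ be the standard basis of $\mathbb Z^S$. Permutations are composed from right to left and act on $\mathbb Z^S$ by $p\,e_s=e_{p(s)}$. Consider the group

$$W=\mathbb Z^S\rtimes\operatorname{Sym}(S),\qquad (a,p)(b,q)=(a+pb,\;pq).$$

Define $\lambda_s\in\operatorname{Sym}(S)$ by $\lambda_s^{-1}(t)=s*t$. Then

$$(e_s,\lambda_s)(e_{s*t},\lambda_{s*t})=(e_s+e_t,\;\lambda_s\lambda_{s*t}).\tag{1}$$

The inverse of $\lambda_s\lambda_{s*t}$ is $u\mapsto(s*t)*(s*u)$. By (RC), the right side of (1) is therefore symmetric in $s$ and $t$. Hence $s\mapsto(e_s,\lambda_s)$ extends to a homomorphism

$$\varphi:G\to W,\qquad \varphi(g)=(c(g),\lambda_g).$$

Explicitly,

$$c(gh)=c(g)+\lambda_g\,c(h),\qquad \lambda_{gh}=\lambda_g\lambda_h.\tag{2}$$

We also define $c$ and $\lambda$ on $M$ through the natural map $M\to G$, which is not yet known to be injective.

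For $s\in S$, define a self-map $T_s$ of $M$, and one of $G$, by the same formula:

$$T_s(g)=g\cdot\lambda_g^{-1}(s).$$

**Lemma 1.** *In both $M$ and $G$, for every element $g$ and all $s,t\in S$:*

1. $\{T_r(g):r\in S\}=\{gx:x\in S\}$;
2. $c(T_s(g))=c(g)+e_s$;
3. $T_tT_s(g)=T_sT_t(g)$.

*Proof.* The first claim holds because $\lambda_g$ permutes $S$. The second follows from (2).

For the third, put $x=\lambda_g^{-1}(s)$ and $y=\lambda_g^{-1}(t)$. Then $T_s(g)=gx$ and $\lambda_{gx}^{-1}(t)=\lambda_x^{-1}(y)=x*y$. Thus $T_tT_s(g)=g\,x(x*y)$. Symmetrically, $T_sT_t(g)=g\,y(y*x)$. These are equal by (R). ∎

**Lemma 2.** *Each $T_s$ is a permutation of $G$.*

*Proof.* Let $K=\ker\lambda$ and $P=G/K$, a finite group. On a coset $Kg$, the map $T_s$ is right multiplication by the fixed letter $\lambda_g^{-1}(s)$. So $T_s$ maps each coset bijectively onto a coset, and induces a map $\tau_s:P\to P$. Since $P$ is finite, it suffices to show that $\tau_s$ is onto.

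The maps $\tau_t$ commute with $\tau_s$, so they preserve its image. By Lemma 1(1), this nonempty image is stable under right multiplication by every letter of $S$. The letters generate the finite group $P$ as a monoid, so the image is all of $P$. ∎

**Proposition 3.** *The map $c$ gives bijections $M\to\mathbb N^S$ and $G\to\mathbb Z^S$.*

*Proof.* By Lemmas 1 and 2, the maps $T_s$ define an action of $\mathbb N^S$ on $M$ and an action of $\mathbb Z^S$ on $G$. In either case, consider the orbit map

$$\nu(a)=\Big(\prod_{s\in S}T_s^{\,a_s}\Big)(1).$$

Lemma 1(2) gives $c(\nu(a))=a$, so it remains to show that $\nu$ is onto.

Let $x\in S$. By Lemma 1(1), $gx=T_s(g)$ for some $s$. In $G$, the same fact applied to $gx^{-1}$ gives $gx^{-1}=T_t^{-1}(g)$ for some $t$. The orbit of $1$ is thus stable under right multiplication by the generators and, in $G$, by their inverses. Hence it is the whole monoid or group. ∎

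It follows that $\varphi$ and the natural map $M\to G$ are injective. From now on we identify

$$M=\{g\in G:c(g)\ge0\},\tag{3}$$

where vectors are compared coordinatewise.

Let $|g|$ be the sum of the coordinates of $c(g)$. By (2), we have $|gh|=|g|+|h|$. Also $|s|=1$ for $s\in S$. So for $g\in M$, every positive word representing $g$ has length $|g|$.

## 4. Proof of the theorem

### (a) The Garside structure

The monoid $M$ is cancellative because it lies in a group. The function $|\cdot|$ is a length function on it, and the atoms are the elements of length one, namely those of $S$.

For $g,h\in G$, write $g\preccurlyeq h$ if $g^{-1}h\in M$, and $g\preccurlyeq' h$ if $hg^{-1}\in M$. On $M$, these relations are left and right divisibility. By (2), we have $c(h)-c(g)=\lambda_g\,c(g^{-1}h)$. Therefore (3) gives

$$g\preccurlyeq h\iff c(g)\le c(h).\tag{4}$$

Thus $\preccurlyeq$ is a lattice order on $G$. So is $\preccurlyeq'$, because $g\preccurlyeq'h$ is equivalent to $h^{-1}\preccurlyeq g^{-1}$. In either order, $M$ is the set of elements above $1$, so it is a sublattice.

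If $h$ is a common upper bound of $1$ and $g$ for $\preccurlyeq$, then $g=h(g^{-1}h)^{-1}\in MM^{-1}$. Using $\preccurlyeq'$ in the same way gives $g\in M^{-1}M$. Hence $G$ is the group of fractions of $M$ on both sides.

By (4), the least common right multiple $\Delta$ of $S$ has coordinates $\mathbf 1=(1,\dots,1)$. Every permutation fixes $\mathbf 1$, so (2) gives $c(g\Delta)=c(g)+\mathbf 1$ for all $g\in G$. Hence $c(g\Delta^k)=c(g)+k\mathbf 1$ for all $k\in\mathbb Z$. Consequently,

$$g\preccurlyeq'\Delta^k\iff g\Delta^{-k}\preccurlyeq1\iff c(g)\le k\mathbf 1\iff g\preccurlyeq\Delta^k.$$

So for $k\ge1$, the left and right divisors of $\Delta^k$ form the same set

$$\operatorname{Div}(\Delta^k)=c^{-1}\big(\{0,\dots,k\}^S\big).\tag{5}$$

This set is finite and contains $S$, which proves (a).

### (b) The finite quotient

Since $s^{[k]}=s_1\cdots s_k$, we have

$$\lambda_{s^{[k]}}^{-1}(t)=s_k*(\cdots*(s_1*t)\cdots).\tag{6}$$

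For $t=s$, the right side is $s_{k+1}$. So $T_s(s^{[k]})=s^{[k+1]}$, and therefore

$$s^{[k]}=T_s^k(1),\qquad c(s^{[k]})=ke_s.\tag{7}$$

By (6) and (7), having class $d$ means exactly that $\varphi(s^{[d]})=(de_s,\mathrm{id})$ for all $s$.

These elements form a basis of $d\mathbb Z^S\times\{\mathrm{id}\}$, which is a normal subgroup of $W$. Since $\varphi$ is injective, the subgroup $N$ generated by the $s^{[d]}$ is normal in $G$ and is free abelian on these generators. In particular, $N=\ker\pi$.

For $h\in N$, formula (2) reads $c(hg)=c(h)+c(g)$. So the bijection $c$ carries the coset $Ng$ onto $c(g)+d\mathbb Z^S$. In other words,

$$\pi(g)=\pi(g')\iff c(g)\equiv c(g')\pmod d.\tag{8}$$

Hence $|\overline G|=d^n$, which proves (b).

### (c) The germ

Let $d\ge2$ and $D=\operatorname{Div}(\Delta^{d-1})$. By (5) and (8), every $f\in\overline G$ has exactly one preimage $\sigma(f)$ in $D$. Thus $\sigma$ is a section of $\pi$ with image $D$.

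The preimages of $f$ in $M$ have coordinates in $c(\sigma(f))+d\,\mathbb N^S$. So $\sigma(f)$ is the *unique shortest preimage of $f$ in $M$*, and in particular $\|f\|=|\sigma(f)|$.

The product $\sigma(f)\sigma(f')$ is a preimage of $ff'$ in $M$ of length $\|f\|+\|f'\|$. Therefore

$$\|f\|+\|f'\|=\|ff'\|\iff\sigma(f)\sigma(f')=\sigma(ff')\iff\sigma(f)\sigma(f')\in D.$$

Hence the monoid $M'$ presented by (G) has generators $[g]$ for $g\in D$, with $[1]$ the empty word, and relations

$$[g][h]=[gh]\qquad\text{whenever }g,\ h,\ gh\in D.$$

These relations hold in $M$, so $[g]\mapsto g$ defines a homomorphism $\alpha:M'\to M$.

In the other direction, $S\subseteq D$. For $s\ne t$, the element $s(s*t)=t(t*s)$ has coordinates $e_s+e_t$ by (1), so it also lies in $D$. Thus, in $M'$,

$$[s][s*t]=[s(s*t)]=[t(t*s)]=[t][t*s].$$

The relations (R) with $s=t$ are trivial. So $s\mapsto[s]$ defines a homomorphism $\beta:M\to M'$, and $\alpha\beta=\mathrm{id}$.

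Finally, let $g=x_1\cdots x_m\in D$ with all $x_i\in S$. Every prefix of this word represents a left divisor of $\Delta^{d-1}$, so it lies in $D$. Hence $[g]=[x_1]\cdots[x_m]=\beta(g)$, and $\beta\alpha=\mathrm{id}$.

So (G) presents $M$. The same two maps, defined on the corresponding presented groups, show that (G) presents $G$. This proves (c).

### (d) Existence of a class

The permutations $\tau_s$ from the proof of Lemma 2 generate an abelian group, which is transitive on $P$ by Lemma 1(1). An element of a transitive abelian permutation group that fixes one point fixes every point. So this group has order $d=|P|$, and $\tau_s^d=\mathrm{id}$ for all $s$.

By (7), $s^{[d]}=T_s^d(1)$ lies in $K=\ker\lambda$. By (6), $S$ has class $d$. Since $P$ embeds in $\operatorname{Sym}(S)$, the integer $d$ divides $n!$. This completes the proof of the theorem. ∎

## 5. Nondegeneracy as a consequence

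The result that was stage 1 of the earlier route now follows from Lemma 2.

**Corollary** (Rump [11]). *In a finite cycle set, the map $x\mapsto x*x$ is bijective.*

*Proof.* Given $s\in S$, put $g=T_s^{-1}(1)$ and $x=\lambda_g^{-1}(s)$. Then $gx=1$, so $s=\lambda_g(x)=\lambda_x^{-1}(x)=x*x$. The map is onto, and hence bijective. ∎

## References

1. M. Bonatto, M. Kinyon, D. Stanovský and P. Vojtěchovský, *Involutive latin solutions of the Yang–Baxter equation*, arXiv:1910.02148.
2. F. Chouraqui, *Garside groups and Yang–Baxter equation*, Comm. Algebra 38 (2010), 4441–4460.
3. F. Chouraqui and E. Godelle, *Finite quotients of groups of I-type*, Adv. Math. 258 (2014), 46–68.
4. P. Dehornoy, *Set-theoretic solutions of the Yang–Baxter equation, RC-calculus, and Garside germs*, Adv. Math. 282 (2015), 93–127; arXiv:1403.3019.
5. D. Dhar, *Self-organized critical state of sandpile automaton models*, Phys. Rev. Lett. 64 (1990), 1613–1616.
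6. P. Etingof, T. Schedler and A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209; arXiv:math/9801047.
7. E. Feingesicht, *Dehornoy's class and Sylows for set-theoretical solutions of the Yang–Baxter equation*, arXiv:2302.02652.
8. T. Gateva-Ivanova and M. Van den Bergh, *Semigroups of I-type*, J. Algebra 206 (1998), 97–112.
9. V. Lebed, S. Ramírez and L. Vendramin, *Involutive Yang–Baxter: cabling, decomposability, Dehornoy class*, arXiv:2209.02041.
10. E. Jespers and J. Okniński, *Monoids and groups of I-type*, Algebr. Represent. Theory 8 (2005), 709–729.
11. W. Rump, *A decomposition theorem for square-free unitary solutions of the quantum Yang–Baxter equation*, Adv. Math. 193 (2005), 40–55.
12. W. Rump, *Braces, radical rings, and the quantum Yang–Baxter equation*, J. Algebra 307 (2007), 153–170.

Section and statement numbers for [4], [6] and [7] refer to the arXiv versions.
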